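\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\gc}{\widehat{\mathfrak{g}}_{crit}}
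\newcommand{\bV}{\mathbb{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\md}{\text{--}\mathsf{mod}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\IndCoh}{\mathsf{IndCoh}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\Pro}{\mathsf{Pro}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\DGCat}{\mathsf{DGCat}_{cont}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\coact}{\operatorname{coact}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\heart}{\heartsuit}
\newcommand{\GdR}{\Gamma_{dR}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}}

\begin{document}

\begin{abstract}
A theorem of Raskin equips the DG category of critical level Kac-Moody
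representations with a coaction of ind-coherent sheaves on opers that
commutes with the strong action of the loop group. We give a short proof,
and show in addition that the coaction is unique up to contractible choice.

The proof first lets free sheaves on the space of opers act, which involves
only ordinary categories, and then passes to complexes of free sheaves.
It is independent of how the loop group action is constructed.
\end{abstract}

\title{The critical level center via complexes of free sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}

Fix a split reductive group $G$ over a field $k$ of characteristic zero.
We write $G(K)$ for its loop group, where $K=k((t))$, and $\gc$ for the
Kac-Moody algebra at critical level.

Smooth $\gc$-modules have symmetries of two kinds. One can twist a module by
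an element of $G(K)$, and one can act on it by the center $\fZ$ of the
completed enveloping algebra. On the abelian category, the two plainly
commute. Raskin \cite[Theorem 11.18.1]{methods} lifted this statement to DG
categories: ind-coherent sheaves on $\operatorname{Spf}(\fZ)$ coact on
$\gc\md$, compatibly with the strong action of $G(K)$. This result underlies
the work on critical level localization in \cite{gl2} and \cite{ry}.

Raskin's proof rests on theories of topological DG algebras, genuine weak
actions, canonical renormalization and Harish-Chandra data.
The purpose of this paper is to give a direct proof.

\subsection{The setting}\label{ss:setting}

Here are the three objects in the statement, with the properties of them
that we use.

\begin{enumerate}

\item[(C)] Let $\sC=\gc\md$ be the renormalized derived category of
\cite[\S\S 22--23]{fg}. For $m\geq 0$, put
$\bV_m=\operatorname{ind}_{t^m\fg[[t]]}^{\gc}(k)$ and
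$h_m=\uHom_{\sC}(\bV_m,-)$. The objects $\bV_m$ are compact generators.
There is a $t$-structure for which $M\in\sC^{\geq 0}$ if and only if
$h_m(M)\in\Vect^{\geq 0}$ for all $m$. Its heart is the category of smooth
modules, and $\sC^+$ is the bounded below derived category of the heart.

\item[(Z)] We have $\fZ=\lim_m\fz_m$, where $\fz_m=\fZ/I_m$ and $I_m$ is the
annihilator of $\bV_m$. The adjoint action of $G(K)$ on $\fZ$ is trivial.
There are elements $y_s\in\fZ$, indexed by a countable increasing union
$S=\bigcup_m S_m$ with each $S_{m+1}\setminus S_m$ finite, such that
$\fz_m$ is the polynomial algebra $k[y_s:s\in S_m]$ and $y_s\in I_m$ for
$s\notin S_m$. See \cite{ff} and \cite[\S\S 3.7.7--3.7.10]{bd}.
The indscheme $\sZ=\colim_m\operatorname{Spec}(\fz_m)$ is identified there
with the space $\Op_{\check G}$ of opers on the punctured disc.

\item[(Ad)] Let $\sH=D^*_{crit}(G(K))$ be the monoidal category of critically
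twisted $D$-modules, and let $G(K)\md_{crit}$ be the category of
$\sH$-modules in $\DGCat$. We are given an $\sH$-module structure on $\sC$
that extends the adjoint action. By this we mean that for each $k$-point $g$
of $G(K)$, the functor $\delta_g\star-$ is $t$-exact, and on $\sC^{\heart}$
it is the twist by $\Ad_g^{-1}$.

\end{enumerate}

\begin{rem}
The action in (Ad) is needed to state Raskin's theorem, and we do not
construct it again. In \cite{km} and \cite[\S\S 8, 11]{methods} it is obtained
by writing $\sC$ as a colimit of categories of twisted representations of
formal completions of $G(K)$ along compact open subgroups. There $g$ acts by
transport of structure along conjugation, so (Ad) is part of the definition.
Our argument applies to every action that satisfies (Ad).
\end{rem}

\subsection{Main result}\label{ss:main}

Let $\sB=\IndCoh^*(\sZ)$, a coalgebra in $\DGCat$ under diagonal pushforward.
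Let $\sA=\IndCoh^!(\sZ)$ be the dual symmetric monoidal category, with unit
$\sO$. A coaction of $\sB$ on $\sC\in G(K)\md_{crit}$ is the same thing as a
continuous monoidal functor:
\[
\sA\to\sE:=\End_{\sH}(\sC).
\]
The target is the category of affine Harish-Chandra bimodules.
The endomorphism ring of $\sO$ is $\fZ$, so a coaction makes $\fZ$ act on
every object of $\sC$. We give $\sB\otimes\sC$ the $t$-structure generated by
the objects $\fz_n\boxtimes\bV_m$.

\begin{thm}\label{t:main}
There is a coaction of $\IndCoh^*(\sZ)\simeq\IndCoh^*(\Op_{\check G})$ on
$\gc\md\in G(K)\md_{crit}$ such that:
\begin{enumerate}
\item[(a)] The functor $\coact:\sC\to\sB\otimes\sC$ is $t$-exact.
\item[(b)] The induced action of $\fZ$ on each object of $\sC^{\heart}$ is the
usual one.
\end{enumerate}
The groupoid of coactions with these two properties is contractible.
\end{thm}

The coaction of \cite[Theorem 11.18.1]{methods} is the $t$-exact extension of
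restriction along the multiplication map
$\fZ\overset{!}{\otimes}U(\gc)\to U(\gc)$. It satisfies (a) and (b), so it
coincides with ours.

\subsection{Method}

The proof has two ideas.

First, for a strong action, a morphism of degree zero between $t$-exact
equivariant functors is equivariant as soon as it commutes with a point in
each component of the group. There are no higher coherences to supply.
Consequently the ordinary category of \emph{free sheaves} $\sO\otimes V$ on
$\sZ$ maps monoidally to $\sE$, by the formula that one would write on the
abelian category.

Second, $\sA$ is compactly generated by Koszul complexes of free sheaves.
These complexes are unbounded above, and we let them act by the limits of
their truncations. A single formula (Proposition \ref{p:formula}) computes maps from
$\bV_m$ into the result. Monoidality, continuity and $t$-exactness are then
read off from that formula.

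\subsection{Relation to earlier work}

The existence statement in Theorem \ref{t:main} is due to Raskin. A second
construction of the action of the center appears in \cite[\S 4]{glc2}. It uses
factorization modules and works over the Ran space, which we do not consider.
The present argument uses neither construction.

Several of our ingredients have precedents. Letting complexes of flat
pro-sheaves on an indscheme act on torsion sheaves is an idea that is used
systematically by Positselski \cite{pos}. Proposition \ref{p:homs} is an
analogue of the full faithfulness, on perverse sheaves, of smooth pullback
with connected fibers \cite[Proposition 4.2.5]{bbd}. The device in Corollary
\ref{c:quotient}, of presenting a monoidal category as a quotient of a larger
ind-category, also appears in \cite[\S 8]{methods}. Finally, Proposition
\ref{p:formula} plays the role of the Koszul and Chevalley computation in
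\cite[\S 11]{methods}.

\subsection{Leitfaden}

\S \ref{s:free} describes $\sA$ in terms of free sheaves, and
\S \ref{s:equiv} computes certain morphisms and limits in $\sE$.
They are combined in \S \ref{s:constr} to prove the theorem.

\subsection{Conventions}\label{ss:conv}

We use $\infty$-categories and DG categories as in \cite{ha} and
\cite[Chapter 1]{gr}, with cohomological grading. We write $\uHom$ for
mapping complexes and $\Hom$ for mapping groupoids. A \emph{vector space} is
an object of $\Vect^{\heart}$.

For $\sD,\sD'\in\DGCat$, we write $\Fun(\sD,\sD')$ for the category of
continuous DG functors. If $\sD$ is compactly generated, limits in
$\Fun(\sD,\sD')$ are computed objectwise on compact objects.

Objects of a DG category whose mapping complexes are coconnective span an
ordinary $k$-linear category. A $k$-linear functor, or monoidal functor, from
an ordinary category into such a subcategory is therefore a classical datum.

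We use the following consequences of (C) without comment. Compact objects lie
in $\sC^+$, each $\sC^{\geq a}$ is closed under limits,
$\Vect^{\geq b}\otimes\sC^{\geq a}\subseteq\sC^{\geq a+b}$, and
$\bigcap_a\sC^{\geq a}=0$.

\section{Complexes of free sheaves}\label{s:free}

\subsection{}

In this section, we explain how to construct monoidal functors out of $\sA$
starting from free sheaves. Neither $\sC$ nor the loop group appears.

\subsection{Duality}\label{ss:duality}

Every finitely presented module over the polynomial algebra $\fz_m$ is
perfect, so $\IndCoh^*(\operatorname{Spec}\fz_m)=\fz_m\md$. Therefore:
\[
\sB=\colim_m\,\fz_m\md,\qquad \sA=\lim_m\,\fz_m\md.
\]
The colimit is taken under restriction of scalars and the limit under
extension of scalars. The monoidal structure on $\sA$ is the termwise tensor
product. For $X\in\sA$, we denote its $m$th component by $X_m$.

Let $i_{m,*}:\fz_m\md\to\sB$ be the structural functor, and let $i_m^!$ be its
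continuous right adjoint. The pairing between $\sA$ and $\sB$ is given by
$\langle X,i_{m,*}E\rangle=X_m\otimes_{\fz_m}E$. Any $B\in\sB$ is the colimit
of the objects $i_{n,*}i_n^!B$, so:
\begin{equation}\label{eq:pairing}
\langle X,B\rangle=\colim_n\,X_n\otimes_{\fz_n}i_n^!B.
\end{equation}
In the standard $t$-structure, $B$ is coconnective if and only if every
$i_n^!B$ is, and the functors $i_{m,*}$ are $t$-exact.

\subsection{Convergent functors}

Let $\sQ$ be an ordinary $k$-linear additive category. We write
$\Ch^b(\sQ)\subseteq\Ch^+(\sQ)$ for the DG categories of bounded and of bounded
below complexes; their homotopy categories are the usual $K^b(\sQ)$ and
$K^+(\sQ)$. Recall that $\Ch^b(\sQ)$ is the pretriangulated envelope of $\sQ$.
That is, a $k$-linear functor from $\sQ$ to a DG category extends uniquely to a
DG functor on $\Ch^b(\sQ)$, and likewise for monoidal functors. We use the same
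symbol for the extension.

For a complex $X$, we write $X^{>N}\to X\to X^{\leq N}$ for the triangle of
stupid truncations. Let $\sR\subseteq\Ch^+(\sQ)$ be a full DG subcategory
containing $\Ch^b(\sQ)$, and let $\sD\in\DGCat$.

\begin{defin}
A DG functor $F:\sR\to\sD$ is \emph{convergent} if the map
$F(X)\to\lim_N F(X^{\leq N})$ is an isomorphism for every $X\in\sR$.
Equivalently, $\lim_N F(X^{>N})=0$.
\end{defin}

\begin{lem}\label{l:kan}
Every $k$-linear functor $\varphi:\sQ\to\sD$ has a unique convergent extension
$\widehat{\varphi}:\sR\to\sD$. For any DG functor $F:\sR\to\sD$, we have
$\uHom(F,\widehat{\varphi})=\uHom(F|_{\sQ},\varphi)$.
\end{lem}

\begin{proof}
For $X\in\sR$ and $Y$ bounded, we have
$\uHom(X,Y)=\colim_N\uHom(X^{\leq N},Y)$, by inspection of the two complexes.
So the right Kan extension of $\varphi$ from $\Ch^b(\sQ)$ to $\sR$ is
$X\mapsto\lim_N\varphi(X^{\leq N})$. Both claims follow.
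\end{proof}

\subsection{Free sheaves}

Let $\sP$ be the following ordinary monoidal category. Its objects are symbols
$\sO\otimes V$, for $V$ a vector space of at most countable dimension.
A morphism $f:\sO\otimes V\to\sO\otimes W$ is a compatible system of
$\fz_m$-linear maps $f_m:\fz_m\otimes V\to\fz_m\otimes W$. Tensor products are
formed termwise.

An object $X\in\Ch^+(\sP)$ gives a complex $X_m$ of free $\fz_m$-modules for
each $m$. Let $\sT\subseteq\Ch^+(\sP)$ be the full subcategory where every $X_m$
is K-projective, i.e., homotopy equivalent to a semi-free complex. This is a
small monoidal DG subcategory containing $\Ch^b(\sP)$. In particular, it is
closed under stupid truncations.

Derived tensor products with a K-projective complex are computed naively.
So $X\mapsto(X_m)_m$ defines a monoidal DG functor $\sT\to\sA$. For the same
reason, if $X\in\sT$ has its terms in degrees $\geq b$, then:
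\begin{equation}\label{eq:estimate}
E\in\fz_m\md^{\geq a}\quad\Longrightarrow\quad
X_m\otimes_{\fz_m}E\in\Vect^{\geq a+b}.
\end{equation}

\begin{prop}\label{p:koszul}
The functor $\sT\to\sA$ is fully faithful, and its image contains a set of
compact generators.
\end{prop}

\begin{proof}
\step{1} The complex of maps from $X$ to $Y$ in $\sT$ is the inverse limit of
the complexes of maps from $X_m$ to $Y_m$. The latter compute derived $\Hom$s by
K-projectivity. The transition maps are termwise surjective, since all terms
are free. So the inverse limit is also the homotopy limit, which is
$\uHom_{\sA}(X,Y)$.

\step{2} For $n\geq 0$, let $V_n$ be the vector space with basis
$\{\xi_s\}_{s\notin S_n}$. Define:
\[
\Kos_n=\big(\sO\to\sO\otimes V_n\to\sO\otimes\Lambda^2V_n\to\cdots\big),
\qquad d=\sum_{s\notin S_n}y_s\,\xi_s\wedge-,
\]
with $\sO$ in degree $0$. The sum is finite modulo each $I_m$, so $d$ is a
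morphism in $\sP$.

For $r\geq m\geq n$, let $C_m^r\subseteq(\Kos_n)_m$ be the subcomplex that
involves only the $\xi_s$ with $s\in S_r\setminus S_n$. Then $C_m^m$ is dual to
the finite Koszul resolution of $\fz_n$ over $\fz_m$. Moreover,
$(\Kos_n)_m=C_m^m\otimes\Lambda^{\bullet}V_m$, with zero differential on the
second factor. For $m\leq n$, the whole differential of $(\Kos_n)_m$ vanishes.
Hence $\Kos_n\in\sT$.

\step{3} As $(\Kos_n)_m=\colim_r C_m^r$, for any $Y\in\sA$ we have:
\[
\uHom_{\sA}(\Kos_n,Y)=\lim_{r\geq m\geq n}\uHom_{\fz_m}(C_m^r,Y_m)
=\lim_{m\geq n}\uHom_{\fz_m}(C_m^m,Y_m),
\]
the pairs with $r=m$ being cofinal. In the last tower, the map from the $m$th
term to the $n$th is obtained by tensoring $Y_m$ with the Koszul augmentation
$(C_m^m)^{\vee}\to\fz_n$. It is therefore an isomorphism, and
$\uHom_{\sA}(\Kos_n,Y)=Y_n$.

The functors $Y\mapsto Y_n$ are continuous and jointly conservative. So the
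objects $\Kos_n$ are compact generators.
\end{proof}

Let $L:\Ind(\sT)\to\sA$ be the ind-extension of $\sT\to\sA$. For the rest of
this section, $\sD$ is an algebra in $\DGCat$.

\begin{cor}\label{c:quotient}
Restriction to $\sT$ identifies the groupoid of continuous monoidal functors
$\sA\to\sD$ with the groupoid of those monoidal DG functors $\sT\to\sD$ whose
ind-extension kills the kernel of $L$.
\end{cor}

\begin{proof}
The map $\uHom(\Kos_n,-)\to\uHom(\Kos_n,L(-))$ of functors on $\Ind(\sT)$ is an
isomorphism, as both are continuous and they agree on $\sT$. So if $R$ is right
adjoint to $L$, the counit $LR\to\id$ is an isomorphism on maps out of each
$\Kos_n$, and hence is an isomorphism. Thus the monoidal functor $L$ is the
quotient by its kernel. The claim is the universal property of a monoidal
localization \cite[\S 4.1.7]{ha}.
\end{proof}

\subsection{}

It remains to pass monoidal structures from $\sP$ to $\sT$.

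\begin{lem}\label{l:lax}
For a $k$-linear monoidal functor $\varphi:\sP\to\sD$, the functor
$\widehat{\varphi}:\sT\to\sD$ has a lax monoidal structure, natural in
$\varphi$, that restricts to the monoidal structure of $\varphi$ on
$\Ch^b(\sP)$.

For a monoidal DG functor $\Psi:\sT\to\sD$, the canonical map
$\Psi\to\widehat{\Psi|_{\sP}}$ is a map of lax monoidal functors, naturally in
$\Psi$.
\end{lem}

\begin{proof}
The monoidal functor $\Pro(\Ch^b(\sP))\to\Pro(\sT)$ has a left adjoint $\ell$,
which is therefore oplax monoidal. By the proof of Lemma \ref{l:kan}, $\ell(X)$
is the tower $(X^{\leq N})_N$ for $X\in\sT$.

For $X,Y\in\sT$, the towers $((X\otimes Y)^{\leq N})_N$ and
$(X^{\leq N}\otimes Y^{\leq N})_N$ consist of quotients of $X\otimes Y$. They
are cofinal in each other, because $X$ and $Y$ are bounded below. So
$\ell|_{\sT}$ is monoidal. Now $\widehat{\varphi}$ is the composition:
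\[
\sT\xrightarrow{\ \ell\ }\Pro(\Ch^b(\sP))\xrightarrow{\Pro(\varphi)}\Pro(\sD)
\xrightarrow{\lim}\sD.
\]
The last functor is right adjoint to the monoidal embedding $\sD\to\Pro(\sD)$,
so it is lax monoidal. This gives the first claim.

The unit $X\to\ell(X)$ is a map of monoidal functors $\sT\to\Pro(\sT)$.
Applying $\lim\circ\Pro(\Psi)$ gives the second claim.
\end{proof}

\section{Equivariant functors}\label{s:equiv}

\subsection{}

In this section, we compare $\sE=\End_{\sH}(\sC)$ with $\End(\sC)=\Fun(\sC,\sC)$.
The forgetful functor $\sE\to\End(\sC)$ is monoidal, continuous and
conservative. We need to know its effect on some morphisms and on some limits.

We begin with the non-equivariant case.

\begin{lem}\label{l:heart}
Let $F_1,F_2\in\End(\sC)$ be $t$-exact. Then $\uHom(F_1,F_2)$ is coconnective,
and its $H^0$ is the space of natural transformations
$F_1|_{\sC^{\heart}}\to F_2|_{\sC^{\heart}}$.
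\end{lem}

\begin{proof}
The functor $F_1$ is left Kan extended from compact objects, which lie in
$\sC^+$. So restriction to $\sC^+$ does not change $\uHom(F_1,F_2)$.

We have $\sC^+=\Ch^+(\sQ)$, for $\sQ\subseteq\sC^{\heart}$ the category of
injectives. The functor $F_2|_{\sC^+}$ is convergent, since
$F_2(X^{>N})\in\sC^{>N}$. By Lemma \ref{l:kan}, we may restrict further to
$\sQ$. Both functors send $\sQ$ into $\sC^{\heart}$, so the mapping complex is
coconnective and its $H^0$ consists of ordinary natural transformations.
These extend uniquely from $\sQ$ to $\sC^{\heart}$ by left exactness.
\end{proof}

\subsection{$D$-modules}\label{ss:dmod}

Put $H=G(K)$. We recall the definition of untwisted $D$-modules on $H^n$ from
\cite{beraldo} and \cite{dmod}.

Write $H^n=\colim_i\Sigma_i$, where $\Sigma_i$ is the preimage of a
$G^n(k[[t]])$-stable closed subscheme of finite type in the affine Grassmannian
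of $G^n$. Let $J_r\subseteq G^n(k[[t]])$ be the $r$th congruence subgroup. Then:
\[
D^*(H^n)=\colim_i D^*(\Sigma_i),\qquad
D^*(\Sigma_i)=\colim_{r\geq 1}D(\Sigma_i/J_r).
\]
The transition functors are pushforwards along closed embeddings and
$*$-pullbacks along torsors for vector groups. They are fully faithful,
preserve compact objects, and commute with de Rham cohomology $\GdR$.
The following facts therefore reduce to schemes of finite type.

\begin{enumerate}

\item[(D1)] The category $D^*(H^n)$ is compactly generated, and $\GdR$ sends
compact objects to bounded complexes.

\item[(D2)] On $D^*(\Sigma_i)$, the functor $\GdR$ is corepresented by the
constant sheaf $k_{\Sigma_i}$. The complex $\GdR(k_{\Sigma_i})$ is the de Rham
cohomology of $\Sigma_i/J_1$, so it is finite dimensional and coconnective.

\end{enumerate}

By the Cartan decomposition, every connected component of $\Sigma_i$ contains a
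$k$-point $t^{\lambda}$. So a class in $H^0\GdR(k_{\Sigma_i})$ is determined by
its values at $k$-points.

\subsection{The bar construction}

The bar resolution of $\sC$ gives:
\[
\sE=\Tot\,\sE^{\bullet},\qquad
\sE^n=\Fun_{\sH}\big(\sH^{\otimes(n+2)}\otimes_{\sH}\sC,\ \sC\big).
\]
Here $\sE^0=\End(\sC)$. For $0\leq j\leq n$, let $v_j:\sE^0\to\sE^n$ be the
functor attached to the $j$th vertex of $[n]$. It is induced by pushforward along:
\[
H^{n+2}\to H^2,\qquad
(g_0,\ldots,g_{n+1})\mapsto(g_0\cdots g_j,\ g_{j+1}\cdots g_{n+1}).
\]

\begin{lem}\label{l:shear}
For each $j$, there is an equivalence $\sE^n\simeq\Fun(D^*(H^n),\End(\sC))$
under which $v_j$ becomes $F\mapsto\GdR(-)\otimes F$.
\end{lem}

\begin{proof}
Consider the isomorphism:
\[
H^{n+2}\to H\times H^n\times H,\qquad
(g_0,\ldots,g_{n+1})\mapsto
(g_0\cdots g_j;\ g_1,\ldots,g_n;\ g_{j+1}\cdots g_{n+1}).
\]
It commutes with left translation on the first factor and right translation on
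the last. The critical twisting is multiplicative, so this map matches the
product twisting on the source with the twisting pulled back from the two outer
factors of the target.

We obtain an equivalence
$\sH^{\otimes(n+2)}\simeq\sH\otimes D^*(H^n)\otimes\sH$ of $\sH$-bimodules. It
turns the $j$th vertex map into $\id\otimes\GdR\otimes\id$. Now apply
$\Fun_{\sH}(-\otimes_{\sH}\sC,\sC)$.
\end{proof}

\subsection{Morphisms}

For a $k$-point $g$ of $H$, we also write $g$ for the functor $\delta_g\star-$.
Each $F\in\sE$ comes with isomorphisms $F\circ g\simeq g\circ F$.

\begin{prop}\label{p:homs}
Let $F_1,F_2\in\sE$ have $t$-exact underlying functors. Then
$\Hom_{\sE}(F_1,F_2)$ is a set. It consists of the natural transformations
$\eta:F_1|_{\sC^{\heart}}\to F_2|_{\sC^{\heart}}$ such that
$\eta_{gM}=g(\eta_M)$ for all $M\in\sC^{\heart}$ and all $k$-points $g$ of $H$.
\end{prop}

\begin{proof}
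\step{1} Let $E=\uHom_{\End(\sC)}(F_1,F_2)$, which is coconnective by Lemma
\ref{l:heart}. The complex $\uHom_{\sE}(F_1,F_2)$ is the totalization of the
complexes $E^n=\uHom_{\sE^n}(v_0F_1,v_0F_2)$. We compute these using Lemma
\ref{l:shear} with $j=0$.

By (D2), the functor $\GdR$ on $D^*(\Sigma_i)$ is right adjoint to
$k_{\Sigma_i}\otimes-$. Hence for any $T\in\Fun(D^*(\Sigma_i),\End(\sC))$, we have
$\uHom(\GdR(-)\otimes F_1,T)=\uHom(F_1,T(k_{\Sigma_i}))$. It follows that:
\[
E^n=\lim_i\uHom\big(F_1,\GdR(k_{\Sigma_i})\otimes F_2\big)
=\lim_i\,\GdR(k_{\Sigma_i})\otimes E.
\]
So each $E^n$ is coconnective. Therefore $\Hom_{\sE}(F_1,F_2)$ is a set, namely
the equalizer of the two maps $H^0(E)\rightrightarrows H^0(E^1)$.

\step{2} The formula above also shows that an element of $H^0(E^1)$ is a locally
constant $H^0(E)$-valued function on $H$. By naturality along the map
$k_{\Sigma_i}\to\delta_g$, its value at $g$ is obtained by evaluating the
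corresponding natural transformation on $\delta_g\in D^*(H)$. The equivalence of
Lemma \ref{l:shear} changes evaluation on $\delta_g$ only by composition with the
invertible functor $g$.

By \S \ref{ss:dmod}, a locally constant function is determined by its values at
$k$-points. So $\eta\in H^0(E)$ lies in the equalizer if and only if
$v_0(\eta)$ and $v_1(\eta)$ agree on each $\delta_g$. This says that
$\eta\circ g=g\circ\eta$ as maps $F_1\circ g\to F_2\circ g$. These functors are
$t$-exact by (Ad), so by Lemma \ref{l:heart} the identity can be checked on
$\sC^{\heart}$.
\end{proof}

\subsection{Limits}

Let $\one\in\sE$ be the unit.

\begin{prop}\label{p:limits}
Let $(F_N)_{N\in\mathbb{Z}}$ be a tower in $\sE$ with $F_N=0$ for $N\ll 0$.
Suppose that the fiber of $F_N\to F_{N-1}$ has the form $V_N\otimes\one[-N]$, for
a vector space $V_N$. Then the forgetful functor $\sE\to\End(\sC)$ preserves the
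limit of this tower.
\end{prop}

\begin{proof}
\step{1} Let $F=\lim_NF_N$, formed in $\End(\sC)$. We claim that every $v_j$
preserves this limit. By Lemma \ref{l:shear} and \S \ref{ss:conv}, we must show
that for compact $\sF\in D^*(H^n)$ and compact $M\in\sC$, the map:
\[
\GdR(\sF)\otimes F(M)\to\lim_N\,\GdR(\sF)\otimes F_N(M)
\]
is an isomorphism.

Choose $a$ and $b$ with $M\in\sC^{\geq a}$ and $\GdR(\sF)\in\Vect^{\geq b}$,
using (D1). As $F(M)=\lim_NF_N(M)$, the fiber $R_N$ of $F(M)\to F_N(M)$ lies in
$\sC^{>N+a}$. So $\GdR(\sF)\otimes R_N\in\sC^{>N+a+b}$, and the limit of these
objects vanishes. This proves the claim.

\step{2} The image of our tower in $\sE^n$ is $(v_0F_N)_N$, and by Step 1 its
limit is $v_0F$. For $\alpha:[n]\to[n']$, the structure functor
$\sE^n\to\sE^{n'}$ composed with $v_0$ is $v_{\alpha(0)}$. By Step 1 again, the
structure functor preserves this limit. Therefore the termwise limits define an
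object of $\Tot\,\sE^{\bullet}$. It is the limit of the tower, since mapping
complexes in a totalization are computed termwise.
\end{proof}

\section{Construction of the coaction}\label{s:constr}

\subsection{}

In this section, we prove Theorem \ref{t:main}. We define the functor
$\sA\to\sE$ first on $\sP$, then on $\sT$, and finally on $\sA$.

\subsection{The action of free sheaves}\label{ss:phi}

Let $f:\sO\otimes V\to\sO\otimes W$ be a morphism in $\sP$, and let
$M\in\sC^{\heart}$. Each $x\in M$ is killed by $I_m$ for $m\gg 0$, so we can
define:
\[
f_M:V\otimes M\to W\otimes M,\qquad v\otimes x\mapsto f_m(1\otimes v)\cdot x
\quad(m\gg 0).
\]
This is a map of $\gc$-modules, natural in $M$. It is compatible with composition
and with tensor products in $\sP$.

The map $f_M$ depends only on the $\fZ$-module structure of $M$, which by (Z) is
unchanged when $M$ is twisted by $g$. So $f_{gM}=g(f_M)$ by (Ad). By Proposition
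\ref{p:homs}, $f$ determines a unique morphism
$\varphi(f):V\otimes\one\to W\otimes\one$ in $\sE$.

By the same proposition, the objects $V\otimes\one$ span an ordinary monoidal
subcategory of $\sE$, in which identities between morphisms can be checked on
$\sC^{\heart}$. We have therefore defined a $k$-linear monoidal functor:
\[
\varphi:\sP\to\sE.
\]

\subsection{The main formula}

Let $\Phi=\widehat{\varphi}:\sT\to\sE$ be the convergent extension, which is lax
monoidal by Lemma \ref{l:lax}. By Proposition \ref{p:limits}, its composition
with $\sE\to\End(\sC)$ is convergent as well.

The complex $\uHom(\bV_m,\bV_m)$ is coconnective, so the action of $\fz_m$ on the
module $\bV_m$ makes $h_m$ into a continuous functor $\sC\to\fz_m\md$.

\begin{prop}\label{p:formula}
For each $m$, there is an isomorphism, natural in $X\in\sT$ and $M\in\sC$:
\begin{equation}\label{eq:formula}
h_m\big(\Phi(X)M\big)\simeq X_m\otimes_{\fz_m}h_m(M).
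\end{equation}
\end{prop}

\begin{proof}
View the two sides as DG functors $\sT\to\Fun(\sC,\Vect)$. The left side is
convergent, since $h_m\circ-:\End(\sC)\to\Fun(\sC,\Vect)$ preserves limits
(\S \ref{ss:conv}). The right side is convergent by \eqref{eq:estimate}, since
$h_m(M)$ is bounded below for compact $M$. By Lemma \ref{l:kan}, it suffices to
identify their restrictions to $\sP$.

Both send $\sO\otimes V$ to $V\otimes h_m$. By Yoneda:
\[
\uHom(V\otimes h_m,W\otimes h_m)=\uHom_k\big(V,W\otimes\uHom(\bV_m,\bV_m)\big).
\]
This is coconnective, so both functors take values in an ordinary category, and
it is enough to compare them on morphisms. Under the displayed identification,
each sends $f$ to the composition:
\[
V\xrightarrow{f_m}W\otimes\fz_m\to W\otimes\operatorname{End}_{\gc}(\bV_m).
\qedhere
\]
\end{proof}

\begin{cor}\label{c:amplitude}
If $X\in\sT$ has its terms in degrees $\geq b$, then $\Phi(X)$ maps
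$\sC^{\geq a}$ into $\sC^{\geq a+b}$.
\end{cor}

\begin{proof}
Combine \eqref{eq:formula} and \eqref{eq:estimate}.
\end{proof}

\begin{cor}\label{c:monoidal}
The lax monoidal functor $\Phi$ is monoidal.
\end{cor}

\begin{proof}
Let $Q(X,Y)$ be the fiber of $\Phi(X)\circ\Phi(Y)\to\Phi(X\otimes Y)$. It is exact
in each variable. On bounded complexes $\Phi$ agrees with $\varphi$, so it
preserves the unit, and $Q$ vanishes when both arguments are bounded.

Suppose that $X$ and $Y$ have their terms in degrees $\geq b$, and let
$M\in\sC^{\geq a}$. For each $N$, the functor $Q(X,Y)$ is an iterated extension of:
\[
Q(X^{>N},Y),\qquad Q(X^{\leq N},Y^{>N}),\qquad Q(X^{\leq N},Y^{\leq N})=0.
\]
By Corollary \ref{c:amplitude}, the first two send $M$ into $\sC^{>N+a+b}$.
As $N$ is arbitrary, $Q(X,Y)M=0$. This applies to all compact $M$, so $Q(X,Y)=0$.
\end{proof}

\subsection{Existence}

Let $\widetilde{\Phi}:\Ind(\sT)\to\sE$ be the ind-extension of $\Phi$. By
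continuity, \eqref{eq:formula} gives:
\[
h_m\big(\widetilde{\Phi}(X)M\big)\simeq(LX)_m\otimes_{\fz_m}h_m(M)
\]
for all $X\in\Ind(\sT)$. The $h_m$ are jointly conservative, so $\widetilde{\Phi}$
kills the kernel of $L$. By Corollary \ref{c:quotient}, $\Phi$ extends to a
continuous monoidal functor:
\[
\Phi:\sA\to\sE.
\]
This is the desired coaction, and \eqref{eq:formula} holds for all $X\in\sA$.
Property (b) holds by the definition of $\varphi$.

\subsection{$t$-exactness}\label{ss:exact}

We now verify (a). For any coaction, corresponding to $\Psi:\sA\to\sE$, put
$c_m(M)=(\id\otimes h_m)(\coact(M))\in\sB$. By definition:
\begin{equation}\label{eq:cm}
\langle X,c_m(M)\rangle=h_m\big(\Psi(X)M\big)\qquad(X\in\sA).
\end{equation}
An object of $\sB\otimes\sC$ is coconnective if and only if its image under each
$\id\otimes h_m$ is. For $\Psi=\Phi$, formula \eqref{eq:formula} says that
$c_m(M)=i_{m,*}h_m(M)$. So $\coact$ is left $t$-exact.

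For right $t$-exactness, consider the counit
$\Gamma=\langle\sO,-\rangle:\sB\to\Vect$. By \eqref{eq:pairing},
$\Gamma(B)=\colim_n i_n^!B$. If $B\in\sB^{\geq 0}$, then $H^0(i_n^!B)$ is the
submodule of $H^0(i_{n+1}^!B)$ killed by $I_n$. So $\Gamma(B)$ is coconnective, and
$H^0\Gamma(B)=0$ forces $B\in\sB^{\geq 1}$. By iteration, $\Gamma$ is conservative
on $\sB^{\geq 0}$.

Applying the $h_m$, we find that $\Gamma\otimes\id:\sB\otimes\sC\to\sC$ is left
$t$-exact and conservative on coconnective objects. It is also right $t$-exact, as
it sends $\fz_n\boxtimes\bV_m$ into the heart. Since
$(\Gamma\otimes\id)\circ\coact=\id$, for $M\in\sC^{\leq 0}$ we obtain:
\[
(\Gamma\otimes\id)\big(\tau^{>0}\coact(M)\big)=\tau^{>0}M=0.
\]
Hence $\coact(M)$ is connective.

\subsection{Uniqueness}

Let $\mathfrak{X}$ be the groupoid of continuous monoidal functors
$\Psi:\sA\to\sE$ that satisfy (a) and (b). We have shown that it is non-empty.
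It remains to show that it is contractible.

\step{1} For $\Psi\in\mathfrak{X}$, the functor $\Psi|_{\sT}$ is convergent.

Indeed, let $M\in\sC^{\geq a}$. By (a), $c_m(M)\in\sB^{\geq a}$. For $X\in\sT$,
formulas \eqref{eq:cm}, \eqref{eq:pairing} and \eqref{eq:estimate} then show that
$\Psi(X^{>N})M\in\sC^{>N+a}$. So $\Psi(X)\to\lim_N\Psi(X^{\leq N})$ is an
isomorphism when the limit is formed in $\End(\sC)$. By Proposition
\ref{p:limits}, the same holds in $\sE$.

\step{2} Restriction to $\sP$ maps $\mathfrak{X}$ to a contractible component of
the groupoid of $k$-linear monoidal functors $\sP\to\sE$.

Indeed, as $\Psi$ is continuous and monoidal, we have
$\Psi(\sO\otimes V)=V\otimes\one$, compatibly with tensor products. Let
$f:\sO\otimes V\to\sO\otimes W$ be a morphism in $\sP$, and let $M\in\sC^{\heart}$.
A map $V\otimes M\to W\otimes M$ is determined by its matrix entries in bases of
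$V$ and $W$. The entries of $f$ lie in $\fZ$, so (b) shows that $\Psi(f)$ acts by
$f_M$. By Proposition \ref{p:homs}, $\Psi|_{\sP}\simeq\varphi$ as monoidal functors.

A monoidal automorphism of $\varphi$ is the identity on $\one$. By naturality, it is
the identity on each direct sum $V\otimes\one$. There are no higher homotopies,
because $\varphi$ takes values in an ordinary category. So the component of
$\varphi$ is contractible.

\step{3} By Corollary \ref{c:quotient}, $\Psi\mapsto\Psi|_{\sT}$ identifies
$\mathfrak{X}$ with a union of components of the groupoid of lax monoidal DG
functors $\sT\to\sE$. By Step 1 and Lemma \ref{l:lax}, this inclusion is homotopic
to $\Psi\mapsto\widehat{\Psi|_{\sP}}$. By Step 2, it is therefore null-homotopic.
Hence $\mathfrak{X}$ is contractible, which completes the proof of Theorem
\ref{t:main}. \qed

\end{document}
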